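\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\IL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{nota}{Notation}

\begin{document}

\title[\L ojasiewicz's theorem at positive temperature]{\L ojasiewicz's theorem at positive temperature:\\ convergence in law of cooled diffusions}
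\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusion $dX_t=-\nabla F(X_t)\,dt+\sqrt{2/\beta_t}\,dW_t$ on a compact state space, for a real-analytic function $F$ with arbitrary singularities. We prove that $X_t$ converges in law for every regular cooling schedule $(\beta_t)_{t\ge0}$, however slow or fast. All schedules built from powers, logarithms and exponentials are regular. At constant temperature, we show that the Wasserstein length of the curve of laws is bounded independently of the temperature and the initial law. Regularity cannot be replaced by monotonicity: we give a polynomial $F$ and a monotone schedule for which the law does not converge.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a diffusion on a $d$-dimensional space $M$ that solves
\begin{equation}\label{SDE}
dX_t=-\nabla F(X_t)\,dt+\sqrt{2/\beta_t}\,dW_t,
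\end{equation}
where
\begin{itemize}
\item $M$ is a compact connected real-analytic Riemannian manifold without boundary, or a closed ball in $\R^d$ with normal reflection at the boundary,
\item $F:M\to\R$ is real-analytic and not constant, and
\item the inverse temperature $(\beta_t)_{t\ge0}$ is a positive deterministic $C^1$-function.
\end{itemize}
On a manifold, (\ref{SDE}) means that the generator is $\beta_t^{-1}\Delta-\langle\nabla F,\nabla\,\cdot\,\rangle$. The state space $\R^d$ is treated in Corollary~\ref{cor:Rd}.

Without noise, every trajectory has finite length and therefore converges. This is the theorem of \L ojasiewicz \cite{Loj84}, and the bound on the length does not depend on the starting point, see \cite{Kur98}. In this article we determine what remains of these statements at positive temperature.

Convergence is well understood at the two ends of the range of cooling speeds. If $\beta_t=c^{-1}\log t$ with $c$ above a critical depth, then the law of $X_t$ follows the Gibbs measures and concentrates on the global minima \cite{GH86,CHS87,HKS89,FT21}. If $\beta_t\ge t^a$ with $a>2$, then Dereich and Kassing \cite{DK22} show that bounded paths converge almost surely. Their theorem, which is our starting point, needs only the \L ojasiewicz inequality and allows more general drifts and diffusivities.

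In between, the process need not follow either the Gibbs measures or a single gradient trajectory. It may be trapped behind an energy barrier; see \cite{Mic95} for annealing with such schedules. It may also keep diffusing along a continuum of minima. For a non-degenerate manifold of minima this motion is described in \cite{Kat91,LWA22}. For a general analytic function, Larsson \cite{Lar26} proposes a limiting motion in which singular points act as traps, and Wang and Zhu \cite{WZ26} study the selection of minimisers and annealing on singular landscapes. We know of no earlier convergence theorem that covers all analytic functions throughout the intermediate range.

Our first result concerns constant temperature. For $t>0$ let $\rho_t$ be the density of $X_t$, and let
$$
J_t:=\int_M\bigl|\rho_t\nabla F+\beta_t^{-1}\nabla\rho_t\bigr|\,d\mathrm{vol}
$$
be the total probability current. One has $|\frac d{dt}\E[\varphi(X_t)]|\le J_t$ for every $1$-Lipschitz function $\varphi$. Hence $\int J_t\,dt$ bounds the length of the curve of laws in the Wasserstein distance $W_1$.

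\begin{theorem}\label{theo1}
There is a constant $C$, depending only on $M$ and $F$, such that
$$
\int_0^\infty J_t\,dt\le C
$$
for every constant inverse temperature $\beta>0$ and every initial law.
\end{theorem}

\begin{rem}
The bound covers all time scales at once, including the exponentially long ones on which the process moves between wells. Letting $\beta\to\infty$ one recovers the uniform bound on the length of gradient trajectories.
\end{rem}

When the temperature varies we need a mild condition that excludes an alternation of long plateaus and sudden quenches.

\begin{defi}\label{def:reg}
We call $(\beta_t)_{t\ge0}$ a \emph{cooling schedule} if it is non-decreasing and tends to infinity. A cooling schedule is \emph{regular} if the limit
$$
\kappa:=\lim_{t\to\infty}\frac{\log(1+\dot\beta_t)}{\log\log\beta_t}
$$
exists in $[0,\infty]$.
\end{defi}

\begin{rem}
Regularity does not restrict the speed of cooling. Every cooling schedule with bounded derivative is regular, with $\kappa=0$. By Hardy's theorem \cite{Har10}, so is every cooling schedule that is given for large $t$ by a finite expression in powers, logarithms and exponentials, with some $\kappa\in[0,\infty]$. This includes $c\log t$ for all $c>0$ and $c\,t^a(\log t)^b$ for all $a>0$ and $b\in\R$.
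\end{rem}

The following theorem is our main result.

\begin{theorem}\label{theo2}
For every regular cooling schedule and every initial law, $X_t$ converges in law as $t\to\infty$. Moreover, the following holds.
\begin{enumerate}
\item[(i)] If $\int_0^\infty\beta_t^{-1}\,dt<\infty$, then $\int_1^\infty J_t\,dt<\infty$.
\item[(ii)] If $\int_0^\infty\beta_t^{-1}\,dt=\infty$, then the limit is a convex combination of finitely many probability measures that depend only on $M$ and $F$.
\end{enumerate}
If $M$ has no boundary, then the limit is carried by the critical points of $F$.
\end{theorem}

The theorem concerns laws and not paths. This is unavoidable in the stated generality, since under slow annealing the process keeps moving between global minima. Regularity cannot be dropped either. In Section~\ref{sec:opt} we construct a polynomial and a smooth cooling schedule for which the law oscillates forever, although the Gibbs measures converge to a point mass.

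On $\R^d$ we follow \cite{DK22} and restrict attention to the event that the process stays local. No growth condition is needed.

\begin{cor}\label{cor:Rd}
Let $F:\R^d\to\R$ be real-analytic and not constant, and let $X$ solve (\ref{SDE}) on $\R^d$ with a regular cooling schedule. Let $\IL$ be the event that $X$ exists for all times and is bounded. For every event $A\subset\IL$ with $\P(A)>0$, the conditional law of $X_t$ given $A$ converges weakly to a probability measure on the set of critical points of $F$.
\end{cor}

The proofs never estimate the time needed to leave a trap. They rest on an isoperimetric inequality that is uniform in the temperature (Proposition~\ref{prop:iso}) and on a \L ojasiewicz inequality for probability densities (Proposition~\ref{prop:loja}). Several of the tools are classical. We use resolution of singularities as in the theory of Laplace integrals \cite{Ati70,AGV88,Wat09}, the needle decomposition of log-concave measures \cite{Kla17}, and the level set method of Talenti and Bandle \cite{Tal76,Ban76}. The idea of following a changing Gibbs measure with an auxiliary vector field appears in \cite{VJ08}. Our last step is a continuous analogue of the use of monotone quantities for time-dependent consensus systems \cite{HT13}.

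\begin{nota}
We write $L:=\log\beta$ and $m:=e^{-\beta F}\mathrm{vol}$, and we do not normalise $m$. Integrals without a measure are taken with respect to $\mathrm{vol}$. For $a\in\N_0^d$ we set $x^a:=\prod_ix_i^{a_i}$ and $|a|:=\sum_ia_i$. The Euclidean gradient in a chart is denoted by $\partial f$. We write $\lesssim$ for an inequality up to a constant factor. Such constants may depend on $M$ and $F$, and in Section~\ref{sec3} on the schedule, but never on the current value of $\beta$.
\end{nota}

\section{Proof of Theorem~\ref{theo1}}\label{sec2}

We cover $M$ by finitely many cells on which $F$ is a monomial and prove isoperimetric estimates on each cell. We then bound the current by means of the isoperimetric profile.

\subsection{Monomial cells}

\begin{lemma}\label{le:box}
Let $a,b\in\N_0^d$, $B\ge0$ and $\mu(dx):=x^be^{-Bx^a}dx$. Let $R\subset(0,\infty)^d$ be an open box with sides of length at most $r$. If $f$ is Lipschitz and $\bar f$ is its $\mu$-mean over $R$, then
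$$
\int_R|f-\bar f|\,d\mu\le2e\sqrt d\,r\int_R|\partial f|\,d\mu.
$$
In particular, if $f\ge0$ vanishes on at least half of the mass of $R$, then $\int_Rf\,d\mu\lesssim r\int_R|\partial f|\,d\mu$.
\end{lemma}

\begin{proof}
Assume that $\bar f=0$. In the coordinates $y_i=-\log x_i$ the set $R$ is convex and $\mu$ is log-concave. By the needle decomposition \cite[Theorem~1.2]{Kla17}, $\mu|_R$ is a mixture of point masses and log-concave measures on segments or rays in these coordinates, and $f$ has mean zero under each of them. It suffices to prove the inequality on one such segment or ray.

Parametrise it by $\tau\in I$, with density $p$ and distribution function $\Phi$. Comparing $f$ with its value at the median gives
$$
\int_I|f|\,p\,d\tau\le2\int_I|f'|\min(\Phi,1-\Phi)\,d\tau.
$$
We claim that $\min(\Phi,1-\Phi)(\tau)\le e\,p(\tau)\dist(\tau,\partial I)$. Suppose that the nearest endpoint is the left one and equals $0$. If $p\le e\,p(\tau)$ on $(0,\tau)$, then $\Phi(\tau)\le e\tau p(\tau)$. Otherwise $\log p$ has slope at most $-1/\tau$ to the right of $\tau$, by concavity, and then $1-\Phi(\tau)\le\tau p(\tau)$. This proves the claim.

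Let $x_i^*$ be the upper end of the $i$th side of $R$. Since the segment stays in $R$, we have $|y_i'|\dist(\tau,\partial I)\le\log(x_i^*/x_i)$. Moreover $x_i\log(x_i^*/x_i)\le r$. Hence $|f'|\dist(\tau,\partial I)\le r\sum_i|\partial_if|$, and the inequality follows. For the last statement note that $\frac12\bar f\mu(R)\le\int_R|f-\bar f|\,d\mu$.
\end{proof}

We recall the asymptotics of monomial Laplace integrals, see \cite[Chapter~7]{AGV88} or \cite[Chapter~4]{Wat09}. Let $a\ne0$, let $\lambda$ be the minimum of $(b_i+1)/a_i$ over all $i$ with $a_i>0$, and let $k+1$ be the number of minimising indices. We call $(\lambda,k)$ the \emph{exponents} of $(a,b)$. As $B\to\infty$, the measures
\begin{equation}\label{eq:laplace}
B^\lambda(\log B)^{-k}\,x^be^{-Bx^a}\,dx\quad\text{on }[0,1]^d
\end{equation}
converge weakly to a finite non-zero measure.

Set $Q:=(0,1)^d$. A \emph{cell} is a smooth map $\pi:\overline Q\to M$ that is injective on $Q$, whose Jacobian is $x^b$ times a smooth positive function, and for which
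$$
F(\pi(x))=\ell+\gamma x^a,\qquad a\ne0,\quad\gamma\ne0.
$$
We call $\ell$ the \emph{level} of the cell. The cell is \emph{positive} or \emph{negative} according to the sign of $\gamma$. The faces $\{x_i=1\}$ are its \emph{outer faces}. For a cell $\pi_\alpha$ we put
$$
m_\alpha(dx):=c_\alpha\,x^be^{-\beta F(\pi_\alpha(x))}\,dx,
$$
with a fixed $c_\alpha>0$ for which $(\pi_\alpha)_*m_\alpha\le m$. The two measures are comparable on $\pi_\alpha(Q)$. We identify functions and sets on $M$ with their pull-backs to $Q$. Note that $|\partial f|\lesssim|\nabla f|$.

\begin{lemma}\label{le:cells}
There are finitely many cells $\pi_\alpha$ and smooth functions $\chi_\alpha\ge0$ on $\overline Q$, vanishing near the outer faces, such that for all $\beta>0$ and all Lipschitz functions $f$ on $M$
\begin{gather}
\int_Mf\,dm=\sum_\alpha\int_Qf\chi_\alpha\,dm_\alpha,\label{eq:part}\\
\int_Q|f-f_\alpha|\,dm_\alpha\lesssim\int_M|\nabla f|\,dm.\label{eq:poinc}
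\end{gather}
Here $f_\alpha$ is the $m_\alpha$-mean of $f$. Given $\ell_0\in\R$, one can arrange that every cell either has level $\ell_0$ or satisfies $F\ne\ell_0$ on $\overline Q$.
\end{lemma}

\begin{proof}
We use resolution of singularities \cite{Hir64} in the following form, see \cite{Ati70} and \cite[Theorem~2.3]{Wat09}. Let $g\not\equiv0$ be analytic near $p$ with $g(p)=0$. Then there is a proper analytic map $\pi$ from an analytic manifold to a neighbourhood of $p$ that is a diffeomorphism over $\{g\ne0\}$. Around each point of $\pi^{-1}(p)$ there are coordinates in which $g\circ\pi$ and the Jacobian of $\pi$ are monomials times non-vanishing analytic functions.

For $p\in M$ we apply this to $g=F-F(p)$, multiplied by the defining function of the ball if $p\in\partial M$. Each factor of $g\circ\pi$ is again a monomial times a unit. After changing one coordinate we have $F\circ\pi-F(p)=\pm x^a$. Each open orthant of the chart is mapped injectively, either into $M$ or into its complement. After rescaling, small cubes at the origin of the orthants of the first kind are cells of level $F(p)$.

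On a positive cell, (\ref{eq:poinc}) follows from Lemma~\ref{le:box}. Consider a negative orthant, scaled so that the chart contains $[0,3]^d$, and put $\1:=(1,\dots,1)$. Near $\1$ the function $F$ can be used as a coordinate. Lemma~\ref{le:box} with $a=(1,0,\dots,0)$ and $b=0$ thus gives a neighbourhood $U$ of $\1$ on which the $L^1$-Poincar\'e inequality holds uniformly in $\beta$. Choose the cell $(0,\eps)^d$ so small that $\1+(0,\eps)^d\subset U$. The density $x^be^{\beta|\gamma|x^a}$ increases along the segment from $x$ to $x+\1$. Integrating along these segments, we get for every constant $c$
$$
\int_{(0,\eps)^d}|f-c|\,dm\lesssim\int_U|f-c|\,dm+\int_M|\nabla f|\,dm.
$$
This implies (\ref{eq:poinc}).

Since $\pi$ is proper, finitely many small charts cover the preimage of a neighbourhood of $p$. Finitely many such neighbourhoods cover $M$, and partitions of unity give (\ref{eq:part}). For the last statement, take the charts small enough whenever $F(p)\neq\ell_0$.
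\end{proof}

\subsection{Functions with small support}

We fix a family of cells as in Lemma~\ref{le:cells}. Consider a positive cell of level $\ell$ and a set $I\subset\{1,\dots,d\}$ with $(a_i)_{i\in I}\ne0$. Let $(\lambda,k)$ be the exponents of $(a_i,b_i)_{i\in I}$ and put
\begin{equation}\label{eq:theta}
\theta:=\beta\ell+\lambda L-k\log L.
\end{equation}
Let $\cT$ be the finite set of functions of $\beta$ that arise in this way. By (\ref{eq:laplace}), $e^{-\theta}$ is the order of the mass near a generic point of the face $\{x_i=0,\ i\in I\}$.

For $\delta\in(0,\frac14]$ and $n\in\R$ we define $\langle n\rangle:=(16+n^2)^{1/2}$ and
$$
\omega(n):=\beta^{-\delta}\langle n\rangle^{\delta-1}\langle n/\beta\rangle^{-1},\qquad
w(n):=\sum_\ell\omega(n-\beta\ell)+\sum_{\theta\in\cT}e^{-\delta|n-\theta|}.
$$
The first sum runs over the levels of the cells. For large $\beta$ one has
\begin{equation}\label{eq:w}
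|\omega'|\le\tfrac12\omega,\qquad|w'|\le\tfrac12w,\qquad w\lesssim1,\qquad\int_\R w(n)\,dn\lesssim1.
\end{equation}
The last bound follows from the substitution $n=\beta h$, which gives $\int\omega\,dn\le\int|h|^{\delta-1}\langle h\rangle^{-1}dh$.

\begin{prop}\label{prop:small}
There are $\delta>0$ and $\beta_*<\infty$ such that the following holds for every $\beta\ge\beta_*$, every cell $\pi_\alpha$ and every $n\in\R$. Let $f$ be a Lipschitz function on $Q$ that vanishes near the outer faces and satisfies $0\le f\le2e^n$ and $m_\alpha(f>0)\le e^{-n}$. Then
$$
\int f\,dm_\alpha\lesssim w(n)\int|\partial f|\,dm_\alpha+w(n)^2.
$$
\end{prop}

\begin{proof}
Subtracting a constant from $F$ rescales $m_\alpha$ and $f$ and shifts $n$ and $w$ accordingly. So we may assume that the cell has level $0$. Let $K:=d+|b|+1$. We choose $\delta$ sufficiently small and then $\beta_*$ sufficiently large.

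1) Suppose that $|n|\le4KL$ and that the cell is negative. Put $r:=\beta^{-1/(2|a|)}$ and extend $f$ by zero to $(0,\infty)^d$. The density of $m_\alpha$ increases along the segment from $x$ to $x+r\1$. It gains at least a factor $2$, because $(x+r\1)^a\ge x^a+r^{|a|}$. Therefore
$$
\int f\,dm_\alpha\le\frac12\int f\,dm_\alpha+\sqrt d\,r\int|\partial f|\,dm_\alpha.
$$
This suffices, since $r\lesssim\omega(n)$ for $\delta<1/(2|a|)$.

2) Suppose that $|n|\le4KL$ and that the cell is positive. Put $\Lambda:=\min_{\theta\in\cT}|n-\theta|$, so that $\Lambda\lesssim L$ and $w(n)\ge e^{-\delta\Lambda}$. As $\int f\,dm_\alpha\le2$, we may assume that $\Lambda$ is large. Divide $Q$ into cubes of side $r:=1/\lceil e^{\delta\Lambda}\rceil$. For small $\delta$ we have $r\ge\beta^{-1/(2|a|)}$.

Let $R$ be one of these cubes, and let $I$ be the set of $i$ for which $R$ touches $\{x_i=0\}$. If $(a_i)_{i\in I}=0$, then $m_\alpha(R)\lesssim e^{-\gamma\sqrt\beta}$. Otherwise we rescale the variables $(x_i)_{i\in I}$ and apply (\ref{eq:laplace}) to them, with $B\in[\gamma\beta r^{|a|},\gamma\beta]$. This gives
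$$
r^Ce^{-\theta}\lesssim m_\alpha(R)\lesssim r^{-C}e^{-\theta}
$$
for some $\theta\in\cT$, where $C$ depends only on the cell. For small $\delta$, every cube therefore satisfies
$$
m_\alpha(R)\ge2e^{-n}\qquad\text{or}\qquad m_\alpha(R)\le e^{-n-\Lambda/2}.
$$
By Lemma~\ref{le:box}, the cubes of the first kind contribute at most a constant times $r\int|\partial f|\,dm_\alpha$. The others contribute at most $2r^{-d}e^{-\Lambda/2}\lesssim e^{-2\delta\Lambda}$.

3) Suppose that $|n|>4KL$. Then $\beta\le e^{|n|/(4K)}$, and hence
\begin{equation}\label{eq:omlow}
e^{-|n|/(2K)}\lesssim\beta^{-\delta}\langle n\rangle^{-2}\lesssim\omega(n).
\end{equation}
Let $\eta:=\phi(\beta|F|/|n|)$, where $\phi$ is smooth with values in $[0,1]$, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. We treat $f\eta$ and $f(1-\eta)$ separately.

3.a) Let $P:=\{i:a_i>0\}$ and consider the vector field
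$$
\xi:=\Bigl(\sum_{i\in P}a_i/x_i\Bigr)^{-1}\sum_{i\in P}\partial_i.
$$
It satisfies $\xi F=F$ and $|\xi|\lesssim\min_{i\in P}x_i\lesssim|F|^\delta$. The functions $\xi\eta$ and $x^{-b}\dv(x^b\xi)$ are bounded. We integrate the divergence of $x^be^{-\beta F}f\eta\,\xi/(\beta F)$ over $Q$. There are no boundary terms, and we obtain
$$
\int f\eta\,dm_\alpha\lesssim\int\frac{\eta\,|F|^{\delta-1}}\beta|\partial f|\,dm_\alpha+\frac1{|n|}\int f\,dm_\alpha.
$$
Where $\eta\ne0$ we have $|n|/(4\beta)\le|F|\lesssim1$. So the factor in front of $|\partial f|$ is at most a constant times $\omega(n)$.

3.b) On the support of $1-\eta$ we have $\beta|F|\le|n|/2$. If $n<0$, this gives $\int f(1-\eta)\,dm_\alpha\lesssim e^{-|n|/2}\lesssim\omega(n)^2$ by (\ref{eq:omlow}).

If $n>0$, put $g:=f(1-\eta)e^{-\beta F}$. The set $\{g>0\}$ has $x^bdx$-measure $O(e^{-n/2})$. Divide $Q$ into cubes whose side $r$ is of order $e^{-n/(2K)}$. Each has $x^bdx$-measure at least a constant times $r^{K-1}$, which is much larger than $e^{-n/2}$. Lemma~\ref{le:box} with $B=0$, applied to $g$, yields
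$$
\int f(1-\eta)\,dm_\alpha\lesssim r\int|\partial f|\,dm_\alpha+r\beta\int f\,dm_\alpha.
$$
Here $r\lesssim\omega(n)$ and $r\beta\lesssim\beta^{-1}$.

We add the estimates of 3.a) and 3.b). For large $\beta$ the multiples of $\int f\,dm_\alpha$ are absorbed by the left-hand side.
\end{proof}

From now on $\delta$ and $\beta_*$ are fixed.

\subsection{The isoperimetric profile}

Let $u$ be a smooth function on $M$. We call $z$ \emph{regular} if it is a regular value of $u$ and of $u|_{\partial M}$. For such $z$ we put
$$
V(z):=m(u>z),\qquad P(z):=\int_{\{u=z\}}e^{-\beta F}\,d\mathcal H^{d-1}.
$$

\begin{prop}\label{prop:iso}
For every $\beta>0$ there is a function $I_\beta\ge0$ on $[0,m(M)]$ such that $P(z)\ge I_\beta(V(z))$ for all smooth $u$ and all regular $z$, and
$$
\sup_{\beta>0}\int_0^{m(M)}\frac{dv}{I_\beta(v)}<\infty.
$$
\end{prop}

\begin{proof}
For $\beta\le\beta_*$ this follows from the classical relative isoperimetric inequality on $M$. Let $\beta>\beta_*$ and put $h(v):=v/w(\log\frac1v)$ and $h(0):=0$. By (\ref{eq:w}), $h$ is increasing, $h(2v)\lesssim h(v)$ and $\int_0^\infty dv/h(v)\lesssim1$.

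We first show that
\begin{equation}\label{eq:h}
h(m_\alpha(g=1))\lesssim\int(|\partial g|+g)\,dm_\alpha
\end{equation}
for every Lipschitz function $g:Q\to[0,1]$ that vanishes near the outer faces. For $\tau\in(0,1)$ put $v_\tau:=m_\alpha(g>\tau)$ and $p_\tau:=-\frac d{d\tau}\int_{\{g>\tau\}}|\partial g|\,dm_\alpha$. We may assume that $v_\tau>0$. Apply Proposition~\ref{prop:small} with $e^{-n}=v_\tau$ to the function $e^n\min(1,(g-\tau)_+/\eps)$ and let $\eps\downarrow0$. For almost all $\tau$ we get $1\lesssim w(n)p_\tau/v_\tau+w(n)^2$, and hence $h(v_\tau)\lesssim p_\tau+v_\tau$. Integration over $\tau$ gives (\ref{eq:h}).

Now let $A:=\{u>z\}$ and $f_\eps:=\min(1,(u-z)_+/\eps)$, so that $\int|\nabla f_\eps|\,dm\to P(z)$. Let $A_\alpha$ be the one of the sets $A$ and $A^c$ with the smaller $m_\alpha$-mass. Applying (\ref{eq:poinc}) to $f_\eps$ gives $m_\alpha(A_\alpha)\lesssim P(z)$. Next we apply (\ref{eq:h}) to $f_\eps$ or $1-f_\eps$, multiplied by a fixed cut-off function that equals $1$ on $\supp\chi_\alpha$. In the limit we get
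$$
h\bigl(m_\alpha(A_\alpha\cap\supp\chi_\alpha)\bigr)\lesssim P(z)+m_\alpha(A_\alpha)\lesssim P(z).
$$

Let $\Sigma$ be the set of all sums of subfamilies of the numbers $\int\chi_\alpha\,dm_\alpha$. By (\ref{eq:part}),
$$
\dist(m(A),\Sigma)\lesssim\sum_\alpha m_\alpha(A_\alpha\cap\supp\chi_\alpha).
$$
So we can take $I_\beta(v):=c\,h(\dist(v,\Sigma))$ with a constant $c>0$. The integral bound holds because the cardinality of $\Sigma$ is bounded.
\end{proof}

For the dynamics we use the \emph{diffusive time} $s:=\int_0^t\beta_r^{-1}\,dr$. For $s>0$ the density $\rho$ is positive. With $u:=\rho e^{\beta F}$ and $q:=\log u$, it is a classical solution of
\begin{equation}\label{eq:FP}
\partial_s\rho=\dv(\rho\nabla q)=\dv(e^{-\beta F}\nabla u),
\end{equation}
and the normal derivative of $u$ vanishes on $\partial M$. Moreover $J_t\,dt=j\,ds$, where
$$
j:=\int\rho\,|\nabla q|=\int|\nabla u|\,dm.
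$$

\begin{proof}[Proof of Theorem~\ref{theo1}]
For constant $\beta$ the function $u_s$ is smooth. Define
$$
U(v,s):=\sup\Bigl\{\int u_s\varphi\,dm:\ 0\le\varphi\le1,\ \int\varphi\,dm=v\Bigr\}\in[0,1].
$$
The semigroup is Markov and symmetric with respect to $m$, so $U(v,\cdot)$ is non-increasing. Therefore
$$
g(v,s):=\liminf_{\eps\downarrow0}\frac{U(v,s-\eps)-U(v,s)}\eps
$$
is non-negative and satisfies $\int_0^\infty g(v,s)\,ds\le1$.

Fix $s$ and a regular value $z$ of $u_s$. The supremum defining $U(V(z),s)$ is attained by the indicator function of $\{u_s>z\}$. Using the same function at time $s-\eps$ and then (\ref{eq:FP}), we get
$$
g(V(z),s)\ge-\int_{\{u_s>z\}}\partial_su_s\,dm=\int_{\{u_s=z\}}|\nabla u_s|\,e^{-\beta F}\,d\mathcal H^{d-1}.
$$
By the coarea formula, $-V'(z)$ is the same integral with $|\nabla u_s|^{-1}$ in place of $|\nabla u_s|$. The Cauchy--Schwarz inequality thus gives $P(z)^2\le-V'(z)\,g(V(z),s)$. Almost every $z$ is regular, so Proposition~\ref{prop:iso} yields
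$$
j=\int P(z)\,dz\le\int\frac{-V'(z)\,g(V(z),s)}{I_\beta(V(z))}\,dz\le\int_0^{m(M)}\frac{g(v,s)}{I_\beta(v)}\,dv.
$$
Integrating over $s$ we obtain $\int_0^\infty j\,ds\le\int_0^{m(M)}dv/I_\beta(v)\lesssim1$.
\end{proof}

\section{Proof of Theorem~\ref{theo2}}\label{sec3}

The argument has four steps. In Section~\ref{sec31} we bound the current by two weighted dissipation rates. In Section~\ref{sec32} we estimate the error caused by a change of temperature. In Section~\ref{sec33} we use this to bound the total dissipation, and in Section~\ref{sec34} we conclude. Throughout, $\beta$ is assumed to be sufficiently large.

\subsection{A \L ojasiewicz inequality for densities}\label{sec31}

For a positive $C^1$ probability density $\rho$ we define $u$, $q$ and $j$ as above, and we put
$$
\cD_0:=\sum_\ell\int\rho\,\omega(q-\beta\ell)|\nabla q|^2,\qquad
\cD_1:=\sum_{\theta\in\cT}\int\rho\,e^{-\delta|q-\theta|/2}|\nabla q|^2.
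$$

\begin{prop}\label{prop:loja}
Uniformly in $\rho$ and $\beta$,
\begin{equation}\label{eq:loja}
\int\frac\rho{w(q)}\lesssim1+j.
\end{equation}
Consequently,
\begin{equation}\label{eq:j}
j\lesssim1+\cD_0+\cD_1^{2/3}\qquad\text{and}\qquad j\lesssim(\cD_0+\cD_1)^{1/2}+\cD_0+\cD_1.
\end{equation}
\end{prop}

If one divides (\ref{eq:loja}) by $\beta$ and lets $\beta\to\infty$ with $\rho$ fixed, one obtains the classical inequality $\min_\ell|F-\ell|^{1-\delta}\lesssim|\nabla F|$.

\begin{proof}
For $n\in\mathbb Z$ let $u_n:=\min((u-e^n)_+,e^{n+1}-e^n)$. Then $u_n\le2e^n$ and $m(u_n>0)\le e^{-n}$. We apply Proposition~\ref{prop:small} to a fixed multiple of $\chi_\alpha u_n$ and sum over $\alpha$. This gives
$$
\frac1{w(n)}\int u_n\,dm\lesssim\int(|\nabla u_n|+u_n)\,dm+w(n).
$$
The sum over $n$ of the right-hand sides is at most a constant times $1+j$. On the other hand $u/w(q)\lesssim\sum_nu_n/w(n)$, as one sees from the term $n=\lfloor q\rfloor-1$. This proves (\ref{eq:loja}).

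Put $H:=\sum_\theta e^{-\delta|q-\theta|/2}$, so that $w(q)\le\sum_\ell\omega(q-\beta\ell)+H^2$. For $\eta>0$ we apply the Cauchy--Schwarz inequality separately on $\{H\ge\eta\}$ and $\{H<\eta\}$. With (\ref{eq:loja}) we get
$$
j\lesssim(\cD_1/\eta)^{1/2}+(1+j)^{1/2}(\cD_0+\eta\cD_1)^{1/2}.
$$
The choice $\eta=\cD_1^{-1/3}$ gives the first bound in (\ref{eq:j}). For $\eta=|\cT|+1$ the set $\{H\ge\eta\}$ is empty. Then the first term can be omitted, which gives the second bound.
\end{proof}

\subsection{The cost of lowering the temperature}\label{sec32}

Fix $\theta=\beta\ell+\lambda L-k\log L$ in $\cT$. As $L$ increases, the density of $e^\theta m$ decreases at the relative rate
$$
Z:=\beta(F-\ell)-\lambda+k/L.
$$
This rate is not small. We show that, up to terms that are small or have a favourable sign, it is the divergence of a short vector field.

\begin{prop}\label{prop:cost}
Let $G\ge0$ be a $C^1$-function on $M$ such that the measure $\nu:=Gm$ satisfies
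\begin{equation}\label{eq:adm}
\nu(B)\le4\min(1,e^\theta m(B))^{\delta/2}\quad\text{for all Borel sets }B.
\end{equation}
Then
$$
\int Z\,d\nu\le C\eps_1\int|\nabla G|\,dm+C\eps_2,
$$
with $C$ independent of $G$ and $\beta$, for each of the following choices:
\begin{enumerate}
\item[(a)] $\eps_1=0$ and $\eps_2=L$;
\item[(b)] $\eps_1=L^{-\kappa}$ and $\eps_2=L^{-1}\log L$, for any fixed $\kappa\in(1,\infty)$;
\item[(c)] $\eps_1=\eps_2=L^{-1-c}$, for some $c>0$ that depends only on $M$ and $F$.
\end{enumerate}
\end{prop}

\begin{proof}
1) By (\ref{eq:adm}), for a large constant $A$ we have
\begin{equation}\label{eq:high}
\nu\bigl(\beta(F-\ell)>AL\bigr)\lesssim\beta^{-2}.
\end{equation}
Since $Z\lesssim\beta$, this proves (a).

For (b) and (c) we take a new family of cells from Lemma~\ref{le:cells}, with $\ell_0=\ell$, and estimate the terms of (\ref{eq:part}). On a cell where $F<\ell$ we have $Z\le0$. A cell with $F>\ell$ on $\overline Q$ contributes $O(\beta^{-1})$ by (\ref{eq:high}). It remains to consider a positive cell of level $\ell$. We now write $\nu$ for $Gm_\alpha$. Up to a constant, (\ref{eq:adm}) then holds with $m_\alpha$ in place of $m$.

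2) For the indices $i$ with $a_i>0$ put
$$
y_i:=-a_i\log x_i,\qquad g_i:=\frac{b_i+1}{a_i}-\lambda,\qquad\tau:=\sum_iy_i-L.
$$
Then $\beta(F-\ell)=\gamma e^{-\tau}$. The density of the image of $e^\theta m_\alpha$ under $y$ is a constant multiple of
\begin{equation}\label{eq:dens}
L^{-k}\exp\bigl(-\langle g,y\rangle-\lambda\tau-\gamma e^{-\tau}\bigr).
\end{equation}
Given constants $r_i>0$, let $z_i:=(y_i-r_i\log L)_+$ and $\|z\|:=\sum_iz_i$. Let $p=p(y)$ be the number of indices with $z_i>0$. In the coordinates $y$ we define the Lipschitz vector field
$$
\zeta:=\frac z{\max(\|z\|,L/2)}.
$$
It is tangent to the faces $\{y_i=0\}$. It moves $x_i$ only where $x_i\le L^{-r_i/a_i}$. So its length in the coordinates $x$ is at most a constant times
$$
\eps:=L^{-1-\min_ir_i/|a|}.
$$
Let $E:=Z-\dv\zeta$, where the divergence is taken with respect to $m_\alpha$. Integration by parts gives
\begin{equation}\label{eq:parts}
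\int\chi_\alpha Z\,d\nu\le C\eps\Bigl(1+\int|\nabla G|\,dm\Bigr)+C\int E_+\,d\nu.
\end{equation}
We have $|E|\lesssim\beta$ everywhere. On $\{\|z\|>L/2\}$ we compute
$$
\dv\zeta=\gamma e^{-\tau}-\lambda+\frac{p-1-\langle g,z\rangle}{\|z\|}.
$$
Hence $E$ is bounded there. Since $\|z\|\le L+\tau$, we also get
\begin{equation}\label{eq:E}
\|z\|\,E\le\langle g,z\rangle+k+1-p+k\tau/L.
\end{equation}

3) We discard two sets. The set $\{\tau<-2\log L\}$ contains $\{\|z\|\le L/2\}$, and by (\ref{eq:high}) it contributes $O(\beta^{-1})$ to $\int E_+\,d\nu$. By (\ref{eq:dens}), the set $\{\langle g,y\rangle+\lambda\tau/2>A\log L\}$ has $e^\theta m_\alpha$-mass at most a constant times
$$
L^{-A}\int_\R(L+|\tau|)^de^{-\lambda\tau/2-\gamma e^{-\tau}}\,d\tau\lesssim L^{d-A}.
$$
We enlarge $A$, independently of the $r_i$, so that the $\nu$-mass of this set is $O(L^{-2})$. What is left is
$$
\Omega:=\bigl\{\tau\ge-2\log L,\ \langle g,y\rangle+\lambda\tau/2\le A\log L\bigr\}.
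$$
On $\Omega$ we have
\begin{equation}\label{eq:Om}
\langle g,y\rangle+k\tau/L\le(A+\lambda)\log L.
\end{equation}
For (b) we take $r_i=\kappa|a|$ for all $i$. Then $|z-y|\lesssim\log L$, so (\ref{eq:E}) and (\ref{eq:Om}) give $E_+\lesssim L^{-1}\log L$ on $\Omega$. Now (b) follows from (\ref{eq:parts}).

4) For (c) we take $r_i=r$ if $g_i\le0$ and $r_i=r'$ if $g_i>0$. Here $r>0$ is so small that $r\sum_i|g_i|\le\frac14$, and $r'\ge r$ is large. Consider a point of $\Omega$ at which $E>0$.

Suppose that $z_i>0$ for some $i$ with $g_i>0$. Then
$$
\langle g,z\rangle\le\langle g,y\rangle-g_ir'\log L+\tfrac14\log L.
$$
For large $r'$, (\ref{eq:E}) and (\ref{eq:Om}) give $E<0$, which is a contradiction. Hence $z_i=0$ whenever $g_i>0$.

Since $E>0$ and $p\ge1$, (\ref{eq:E}) now shows that $-k-k\tau/L\le\langle g,z\rangle\le0$. Therefore
\begin{equation}\label{eq:gy}
\langle g,y\rangle\ge-\tfrac14\log L-k-k\tau/L.
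\end{equation}
Together with the definition of $\Omega$ this yields $|\tau|\lesssim\log L$.

If $p>k$, then (\ref{eq:E}) gives $E\lesssim L^{-2}\log L$. If $p\le k$, it gives $E\lesssim L^{-1}$. At a point of this second kind, at most $k$ of the coordinates $y_i$ exceed $r'\log L$, and their sum is $L+O(\log L)$. These points form a set of volume $O(L^{k-1}(\log L)^d)$. By (\ref{eq:gy}), the density (\ref{eq:dens}) is $O(L^{-k+1/4})$ on this set. So its $e^\theta m_\alpha$-mass is $O(L^{-1/2})$, and its $\nu$-mass is $O(L^{-\delta/4})$.

Altogether $\int E_+\,d\nu\lesssim L^{-1-\delta/4}$, and (c) follows from (\ref{eq:parts}).
\end{proof}

\subsection{Bounding the dissipation}\label{sec33}

We return to the solution of (\ref{eq:FP}) for a cooling schedule. Let $S:=\int_0^\infty\beta_t^{-1}\,dt$. We fix $s_0\in(0,S)$ beyond which $\beta$ is sufficiently large. Note that
$$
\frac{dL}{ds}=\dot\beta\ge0,
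$$
where the dot still denotes the derivative with respect to $t$.

Let $\Theta_\beta(q)$ be a smooth function of $q$ and $\beta$, and write $\Theta'$ for its derivative in $q$. By (\ref{eq:FP}) and integration by parts,
\begin{equation}\label{eq:lyap}
\frac d{ds}\int\rho\,\Theta_\beta(q)=-\int\rho\,(\Theta'+\Theta'')|\nabla q|^2+\frac{d\beta}{ds}\int\rho\,(\partial_\beta\Theta+F\Theta').
\end{equation}

\begin{lemma}\label{le:D0}
For every cooling schedule, $\int_{s_0}^S\cD_0\,ds<\infty$.
\end{lemma}

\begin{proof}
For a level $\ell$ we take $\Theta_\beta(q):=\psi_\beta(q/\beta-\ell)$, where
$$
\psi_\beta(h):=\int_{-\infty}^h(16\beta^{-2}+v^2)^{(\delta-1)/2}\langle v\rangle^{-1}\,dv.
$$
These functions are uniformly bounded, and $\Theta'=\omega(q-\beta\ell)$. By (\ref{eq:w}) we have $\Theta'+\Theta''\ge\frac12\Theta'$. Since $q-\beta F=\log\rho$,
$$
\partial_\beta\Theta+F\Theta'=(\partial_\beta\psi_\beta)(q/\beta-\ell)-\beta^{-1}\Theta'\log\rho.
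$$
The integrand defining $\psi_\beta$ increases with $\beta$. Moreover $\Theta'\le\beta^{-\delta}$ and $-\rho\log\rho\le1$. So the last integral in (\ref{eq:lyap}) is at most $\frac d{d\beta}\psi_\beta(\infty)+C\beta^{-1-\delta}$, which is integrable in $\beta$. Integrating (\ref{eq:lyap}) and summing over $\ell$ proves the lemma.
\end{proof}

\begin{lemma}\label{le:D1}
Suppose that the schedule is regular. For $s\in[s_0,S)$,
$$
\int_{s_0}^s\cD_1\lesssim
\begin{cases}
1,&\text{if }\kappa\le1,\\
(\log L)^2,&\text{if }1<\kappa<\infty,\\
L^2,&\text{if }\kappa=\infty.
\end{cases}
$$
If $\kappa\le1$, then for every $\theta\in\cT$ the distribution of $q-\theta$ under $\rho$ converges vaguely, as $s\to S$, to a finite measure $\sigma_\theta$ on $\R$.
\end{lemma}

\begin{proof}
Let $\Psi:\R\to\R$ be smooth with
\begin{equation}\label{eq:Psi}
\tfrac12e^{-\delta|x|/2}\le\Psi'(x)\le4e^{-\delta|x|/2},\qquad|\Psi''|\le\tfrac12\Psi'.
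\end{equation}
In particular $\Psi$ is bounded. We take $\Theta_\beta(q):=\Psi(q-\theta)$ in (\ref{eq:lyap}). The last term there equals $\dot\beta\int Z\,d\nu$, where $\nu=Gm$ and $G:=u\,\Psi'(q-\theta)$.

We have $\nu(M)\le4$, and H\"older's inequality gives
$$
\nu(B)\le4\int_B\rho^{1-\delta/2}\bigl(e^{\theta-\beta F}\bigr)^{\delta/2}\le4\bigl(e^\theta m(B)\bigr)^{\delta/2}.
$$
So (\ref{eq:adm}) holds. Put $D:=\int\rho\,\Psi'(q-\theta)|\nabla q|^2$. Then $\int|\nabla G|\,dm\lesssim D^{1/2}$. By Proposition~\ref{prop:cost} and Young's inequality,
\begin{equation}\label{eq:main}
\frac d{ds}\int\rho\,\Psi(q-\theta)\le-\frac14D+C\bigl(\eps_1^2\dot\beta+\eps_2\bigr)\frac{dL}{ds}.
\end{equation}

If $\kappa=\infty$ we use choice (a), and the bracket equals $L$. If $1<\kappa<\infty$ we use (b). Then $\dot\beta=L^{\kappa+o(1)}$, and the bracket is $O(L^{-1}\log L)$. If $\kappa\le1$ we use (c). Then $\dot\beta\lesssim L^{1+c}$, and the bracket is $O(L^{-1-c})$. Integrating (\ref{eq:main}) and summing over $\theta$ gives the three bounds.

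In the last case, the bounded function $s\mapsto\int\rho\,\Psi(q-\theta)$ has a derivative that is bounded above by an integrable function. Hence it converges. Let $\Psi_0$ be a primitive of $1/\cosh(\delta x/2)$ and let $\Xi\in C_c^\infty(\R)$. For small $\eta>0$, both $\Psi_0$ and $\Psi_0+\eta\,\Xi$ satisfy (\ref{eq:Psi}). So $\int\rho\,\Xi(q-\theta)$ converges, which is the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{theo2}}\label{sec34}

\begin{proof}
1) Suppose that $\kappa>1$. For large $i\in\N$ let $I_i$ be the set of diffusive times at which $2^i\le L\le2^{i+1}$. Its length is $|I_i|=\int_{2^i}^{2^{i+1}}dL/\dot\beta$. If $\kappa<\infty$, then $|I_i|\lesssim2^{-ci}$ for some $c>0$, and $\int_{I_i}\cD_1\lesssim i^2$ by Lemma~\ref{le:D1}. If $\kappa=\infty$, then $|I_i|\lesssim2^{-5i}$ and $\int_{I_i}\cD_1\lesssim4^i$. In both cases $S<\infty$ and
$$
\sum_i\int_{I_i}\cD_1^{2/3}\le\sum_i|I_i|^{1/3}\Bigl(\int_{I_i}\cD_1\Bigr)^{2/3}<\infty.
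$$
If instead $\kappa\le1$ and $S<\infty$, then $\cD_1^{2/3}\le1+\cD_1$ is integrable as well.

Thus, whenever $S<\infty$, the first bound in (\ref{eq:j}) and Lemma~\ref{le:D0} give $\int_{s_0}^Sj\,ds<\infty$. This proves (i), and with it the convergence of the laws in this case.

2) Suppose that $S=\infty$. By 1) we have $\kappa\le1$, so $\cD_0+\cD_1$ is integrable. The second bound in (\ref{eq:j}) gives
\begin{equation}\label{eq:slow}
\int_s^{s+1}j\longrightarrow0\qquad\text{as }s\to\infty.
\end{equation}
The laws form a continuous curve in a compact metric space. Their set of limit points is therefore non-empty and connected. We show that it is countable, so that it consists of a single point.

2.a) We use the cells fixed in Section~\ref{sec2}. As $\beta\to\infty$, the image under $\pi_\alpha$ of $\chi_\alpha m_\alpha/m_\alpha(Q)$ converges weakly to a finite measure $\nu_\alpha$. For a positive cell this follows from (\ref{eq:laplace}). For a negative cell $\nu_\alpha=0$, because $x^a$ is bounded away from $1$ on $\supp\chi_\alpha$. For a positive cell, (\ref{eq:laplace}) also gives $\theta_\alpha\in\cT$ and $C_\alpha>0$ with $e^{\theta_\alpha}m_\alpha(Q)\to C_\alpha$.

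2.b) Let $\mu$ be a limit point of the laws. By (\ref{eq:slow}), it is the limit along a sequence of times at which $j\to0$. Let $u_\alpha$ be the $m_\alpha$-mean of $u$. Passing to a subsequence, we may assume that $u_\alpha m_\alpha(Q)$ converges to some $p_\alpha\in[0,1]$ for every $\alpha$. By (\ref{eq:poinc}),
\begin{equation}\label{eq:flat}
\int|u-u_\alpha|\,dm_\alpha\lesssim j\longrightarrow0.
\end{equation}
With (\ref{eq:part}) we obtain
\begin{equation}\label{eq:mix}
\mu=\sum_{\alpha\text{ positive}}p_\alpha\nu_\alpha.
\end{equation}

2.c) Consider a positive cell with $p_\alpha>0$. Then $\log u_\alpha-\theta_\alpha\to\log(p_\alpha/C_\alpha)$. By (\ref{eq:flat}), for every $\eps>0$ the set
$$
\bigl\{|q-\theta_\alpha-\log(p_\alpha/C_\alpha)|\le\eps\bigr\}
$$
has $\rho$-mass at least $p_\alpha-o(1)$ along the sequence. So $\log(p_\alpha/C_\alpha)$ is an atom of the measure $\sigma_{\theta_\alpha}$ from Lemma~\ref{le:D1}. This measure does not depend on $\mu$ and has at most countably many atoms. By (\ref{eq:mix}) there are at most countably many limit points. Hence the laws converge, and (\ref{eq:mix}) proves (ii).

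3) If $M$ has no boundary, It\^o's formula gives
$$
\E[F(X_{t+1})]-\E[F(X_t)]=-\int_t^{t+1}\E\bigl[|\nabla F(X_r)|^2\bigr]\,dr+O(\beta_t^{-1}).
$$
Letting $t\to\infty$, we see that the limit $\mu$ satisfies $\int|\nabla F|^2\,d\mu=0$.
\end{proof}

\section{Optimality of Theorem~\ref{theo2}}\label{sec:opt}

We now show that Theorem~\ref{theo2} fails for general cooling schedules. Let $M$ be the closed unit ball in $\R^{11}\times\R^2\times\R$ and let
$$
F(x,y,z):=(z-|x|^2)^2|y|^2+|x|^{10}(z^2+|y|^2).
$$
We write $r:=|x|$ and $v:=|y|$. The manifold $\Gamma:=\{x\ne0,\ y=0,\ z=0\}$ consists of global minimisers of $F$.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(i)] The Gibbs measures $m/m(M)$ converge to $\delta_0$ as $\beta\to\infty$.
\item[(ii)] There is a smooth cooling schedule for which the diffusion started at $0$ does not converge in law.
\end{enumerate}
\end{theorem}

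In equilibrium the process sits in a wide, shallow valley near the origin. A quench lets it slide from this valley onto $\Gamma$, along which it diffuses away. The next proposition makes these three steps precise. For a small constant $r_*>0$ put
$$
\Omega_*:=\{0<r\le r_*,\ v\le r^{3/2},\ |z|\le2r^2\}.
$$

\begin{prop}\label{prop:counter}
The following holds for every sufficiently small $r_*>0$.
\begin{enumerate}
\item[(i)] $m(\Omega_*)/m(M)\to1$ as $\beta\to\infty$.
\item[(ii)] A gradient trajectory started in $\Omega_*$ stays in $B(0,2r_*)$ and converges to a point of $\Gamma$.
\item[(iii)] There is $p>0$ such that, for every starting point in $\Omega_*$, the diffusion with constant inverse temperature $\beta$, observed at time $t=\beta$, satisfies
$$
\liminf_{\beta\to\infty}\P\bigl(r(X_\beta)>\tfrac14\bigr)\ge p.
$$
\end{enumerate}
\end{prop}

\begin{proof}
(i): Put $\eps:=\beta^{-1/14}$. The function $\beta F$ is bounded on the set where $r/\eps\in[1,2]$, $v/\eps^2\in[1,2]$ and $|z-r^2|\le\eps^5$. Hence $\eps^{20}\lesssim m(M)$. Completing the square, we find
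$$
F\ge(v^2+r^{10})(z-z_*)^2+r^{10}v^2+\tfrac12r^4\min(v^2,r^{10})
$$
with some $z_*=z_*(r,v)\in[0,r^2]$.

We integrate over $z$ first. The region $\{v\le r^5\}$ has mass at most a constant times
$$
\beta^{-1/2}\int_0^1\!\int_0^\infty r^5v\,e^{-\beta r^4v^2/2}\,dv\,dr\lesssim\eps^{21},
$$
which is negligible. On $\{v>r^5\}$ put $R:=r/\eps$ and $V:=v/\eps^2$. There the image of $m$ under $(R,V)$ is bounded by a constant times
$$
\eps^{20}R^{10}\exp\bigl(-R^{10}V^2-R^{14}/2\bigr)\,dR\,dV,
$$
and this density is integrable. So $(R,V)$ is tight in $(0,\infty)^2$ under the Gibbs measures. For $(R,V)$ in a compact set, $z-z_*$ has Gaussian tails on the scale $\eps^5$. This proves (i).

(ii): Along the gradient flow the direction of $x$ is constant. With $f:=z-r^2$ we have
$$
\dot r=4rfv^2-10r^9(z^2+v^2),\quad\dot v=-2v(f^2+r^{10}),\quad\dot z=-2fv^2-2r^{10}z.
$$
Thus $N:=r^2+2z^2$ satisfies
\begin{equation}\label{eq:N}
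0\ge\dot N=-8f^2v^2-20r^{10}v^2-28r^{10}z^2\ge5\frac d{dt}v^2-28r^{10}z^2.
\end{equation}
Let $r_0$ be the initial value of $r$. By (\ref{eq:N}) we have $r^2\le2r_0^2$ at all times. The equation for $z$ then gives $|z|\le2r_0^2$. Since $v$ decreases, the trajectory stays in $B(0,2r_*)$.

Put $b:=(r_0/2)^{10}$ and $t_1:=b^{-1}\log(1/b)$. As long as $r\ge r_0/2$, we have $v^2\le e^{-4bt}$ and $\frac d{dt}|z|\le-2b|z|+4r_0^2v^2$. Hence $|z|\le4r_0^2e^{-2b(t-t_1)}$ for $t\ge t_1$. It follows that $\int r^{10}z^2\,dt\lesssim r_0^4\log(1/r_0)$. Now (\ref{eq:N}) yields
$$
r^2\ge r_0^2-5r_0^3-Cr_0^4\log(1/r_0)\ge r_0^2/2.
$$
So $r$ never reaches $r_0/2$. Consequently $v$ and $z$ tend to zero, and $r$ converges to a positive limit because $N$ is monotone.

(iii): Consider first the equation on $\R^{14}$, without reflection. Let $\phi_t$ be the gradient flow and let $\Phi:=\lim_{t\to\infty}\phi_t$. Near $\Gamma$ we have $F=A(x)|y|^2+B(x)z^2$ up to terms of third order in $(y,z)$, where $A:=r^4+r^{10}$ and $B:=r^{10}$. The Hessian is thus non-degenerate normal to $\Gamma$, and $\Phi$ is smooth on the basin of $\Gamma$.

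We use the following case of Katzenberger's theorem \cite{Kat91}, see also \cite{LWA22}. Let $X_0=\xi$ lie in this basin, and suppose that the solution of
$$
dY_s=\sqrt2\,D\Phi(Y_s)\,dW_s+\Delta\Phi(Y_s)\,ds,\qquad Y_0=\Phi(\xi),
$$
exists in $\Gamma$ for all times. Then $(X_{\beta s}-\phi_{\beta s}(\xi)+\Phi(\xi))_{s\ge0}$ converges in law to $Y$ as $\beta\to\infty$, locally uniformly in $s$.

To leading order, $|y|^2$ and $z^2$ decay along the flow at the rates $4A$ and $4B$. So the $x$-component of $\Phi$ is
$$
x-\frac{\nabla A}{4A}|y|^2-\frac{\nabla B}{4B}z^2
$$
up to terms of third order. Hence $Y$ has generator $\Delta-\langle\nabla\log(AB^{1/2}),\nabla\,\cdot\,\rangle$ on $\R^{11}\setminus\{0\}$. Its modulus has generator
$$
\partial_r^2+\Bigl(\frac1r-\frac{6r^5}{1+r^6}\Bigr)\partial_r.
$$
Up to a factor $\sqrt2$, this is a two-dimensional Bessel process with an additional bounded drift. By Girsanov's theorem it neither hits $0$ nor explodes. For the same reason, the event
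$$
\Bigl\{|Y_1|>\tfrac14,\ \sup_{s\le1}|Y_s|<\tfrac12\Bigr\}
$$
has probability at least some $p>0$, uniformly in $0<|Y_0|\le\frac18$. By (ii), the corresponding paths of $X$ stay inside the unit ball, so the reflection plays no role. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Statement (i) follows from Proposition~\ref{prop:counter}(i), since $r_*$ can be arbitrarily small.

For (ii) we construct the schedule recursively. Suppose that it has reached a large value $b_n$. We keep it constant until a time $t_n\ge n$ at which the law is within $1/(n+4)$ of the Gibbs measure in total variation. By Proposition~\ref{prop:counter}(i), $\P(X_{t_n}\in\Omega_*)\ge\frac12$.

By Proposition~\ref{prop:counter}(iii) and Fatou's lemma, there is $b_{n+1}\ge b_n+1$ with the following property. If the schedule jumps to $b_{n+1}$ at time $t_n$, then $\P(r(X_t)>\frac14)\ge p/3$ at $t=t_n+b_{n+1}$. We replace the jump by a smooth increasing transition on a short interval. As the interval shrinks, the law at time $t$ converges weakly to the one obtained with the jump. So we can keep the lower bound $p/4$. We then repeat the construction, with $t_{n+1}>t_n+b_{n+1}$.

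For the resulting schedule, $\P(r(X_t)>\frac14)$ tends to zero along $(t_n)_{n\in\N}$ and has upper limit at least $p/4$. Along $(t_n)_{n\in\N}$ the laws converge to $\delta_0$, so they do not converge as $t\to\infty$.
\end{proof}

\appendix
\section{Processes on $\R^d$ that stay local}

We prove Corollary~\ref{cor:Rd}. Let $(\cF_t)_{t\ge0}$ be the filtration generated by $X_0$ and $W$. For $R>0$ let $X^R$ be the reflected solution of (\ref{SDE}) in the closed ball of radius $R$, driven by $W$. We start it at $X_0$ if $|X_0|<R$ and at $0$ otherwise. Let $\varphi$ be bounded and continuous.

Let $B\in\cF_s$ have positive probability. Conditionally on $B$, the process $(X^R_{s+t})_{t\ge0}$ solves (\ref{SDE}) with the regular schedule $(\beta_{s+t})_{t\ge0}$. By Theorem~\ref{theo2}, $\E[\1_B\,\varphi(X^R_t)]$ converges. By approximation in $L^1$ and conditioning on $\cF_\infty$, this extends to every event $B$.

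On $A_R:=A\cap\{\sup_t|X_t|<R\}$ we have $X=X^R$. Hence the measures $\P(A_R,\,X_t\in\cdot\,)$ converge weakly. By It\^o's formula,
$$
\1_{A_R}\Bigl(F(X_{t+1})-F(X_t)+\int_t^{t+1}|\nabla F(X_r)|^2\,dr\Bigr)\longrightarrow0\quad\text{in }L^1.
$$
So the limit measure is carried by the critical points of $F$. The corollary follows because $\P(A\setminus A_R)\to0$ as $R\to\infty$.

\end{document}
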